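\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ph}{\varphi}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ba}{\operatorname{Bar}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\title{The integral homology of the Milnor fiber for Artin groups of types $A$, $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Artin groups of types $A$, $B$ and $D$ we determine the chain homotopy type of the Salvetti complex over $\Z[q^{\pm1}]$, where the standard generators act by $-q$. It is an explicit sum of tensor products of short complexes built from cyclotomic polynomials.

This gives the integral homology of the Milnor fiber of the discriminant, with its monodromy, in every rank and dimension. It extends a theorem of Callegaro from the braid groups to all three series, and from homology to chains.
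\end{abstract}

\maketitle

\section{Introduction}

A finite Coxeter system $(W,S)$ determines a discriminant hypersurface, whose complement is a classifying space for the Artin group $G_W$. Let $\mathbf F_W$ be the Milnor fiber of the discriminant. Its integral homology, as a module over the monodromy, is $H_*(G_W;R)$, where $R=\Z[q^{\pm1}]$ and the standard generators act by $-q$. We study this module for the series $A$, $B$ and $D$.

With trivial coefficients, the (co)homology of $G_W$ was found by Fuks, Cohen and Vainshtein in type $A$ \cite{Fu,Co,Va}, by Goryunov in types $B$ and $D$ \cite{Go}, and by Salvetti in the exceptional types \cite{Sa}. Weinstein \cite{We} has recently given an algebraic treatment which also covers three affine series. The stable homology in type $D$ is identified in \cite{BCCS}.

The rational homology of $\mathbf F_W$ is also known. Type $A$ is due to Frenkel, to Markaryan, and to De Concini, Procesi and Salvetti \cite{Fr,Ma,DPS}. For the other types see \cite{DPSS} and \cite{Pa}. A two-variable version in type $B$ is computed over $\Q$ in \cite{CMS}, where it is pointed out that integral computations are much harder because $R$ is not a principal ideal domain.

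Over $\Z$, the top cohomology was computed by De Concini, Salvetti and Stumbo \cite{DSS}, and the exceptional types by Callegaro and Salvetti \cite{CS}. Callegaro \cite{Ca06} treated type $A$. He computed the homology over $\F_p[q^{\pm1}]$, described the integral torsion through the Bockstein operator, and showed that there is no $p^2$--torsion. To our knowledge the series $B$ and $D$ have remained open.

Our main result, Theorem \ref{t:main}, decomposes the Salvetti complex over $R$ for all three series. It improves the main theorem of \cite{Ca06} in two ways. First, it settles types $B$ and $D$. Together with \cite{CS} and the elementary dihedral case, this completes the computation for all finite irreducible Coxeter groups. Second, it gives the chain homotopy type, which over $R$ is not determined by the homology. Hence it applies to coefficients in any $R$--module, and in particular to the finite cyclic covers (see Corollary \ref{c:even}). For the Milnor fiber we obtain the following.

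\medskip
\noindent\textbf{Corollary \ref{c:hom}.} \emph{For $W$ of type $A$, $B$ or $D$, each $H_i(\mathbf F_W;\Z)$ is an explicit direct sum of cyclic $R$--modules. It has no element of order $p^2$ for any prime $p$. For odd $p$, there is $p$--torsion in type $B_n$ if and only if $n\ge 2p+1$, and in type $D_n$ if and only if $n\ge 2p+2$.}
\medskip

Like \cite{Ca06}, we start from Markaryan's observation \cite{Ma} that the complex of type $A$ is the bar complex of the algebra $\Gamma$ of $q$--divided powers. A description of type $B$ by modules over quantum shuffle algebras is due to Hoang \cite{Ho}, and the local structure of $\Gamma$ is studied in \cite{Ca06,NS}. We show that $\Gamma$ is a complete intersection over $R$ itself, so that Tate's resolution \cite{Ta} is available without reducing modulo a prime. In type $A$ the outcome is a $q$--analog of Cartan's elementary complexes for $K(\Z,3)$ \cite{Car}. Types $B$ and $D$ require a comparison at each maximal ideal of $R$. In type $D$ new summands appear at the prime $2$.

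\section{Notation and definitions}

We write $\ph_d$ for the $d$-th cyclotomic polynomial, and put $[n]=(q^n-1)/(q-1)$, $[n]!=[1]\cdots[n]$ and $\qbin ni=[n]!/([i]!\,[n-i]!)$. Unmarked tensor products are over $R$. The sign $\simeq$ means isomorphism in the derived category. For bounded complexes of free modules this is chain homotopy equivalence. A complex is \emph{formal} if it is $\simeq$ to its homology. The shift by one is $\Sigma$.

Let $K(f)$ be the complex $R\xrightarrow{f}R$ in dimensions $1,0$, and let $K(f_1,\dots,f_r)=\bigotimes K(f_i)$. Let $Z(g,h)$ be the complex
$$
R\xrightarrow{\ (gh,\,-2g)^{\mathsf T}\ }R^2\xrightarrow{\ (2,\,h)\ }R
$$
in dimensions $2,1,0$. Most of our objects have a second grading, the \emph{weight}. The part of $T$ of weight $n$ is $T^{(n)}$, and $z^nC$ denotes $C$ placed in weight $n$.

Order the set $S$. The \emph{Salvetti complex} $C_*(W)$ has basis $e_J$, $J\subseteq S$, with $\dim e_J=|J|$ and
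$$
\partial e_J=\sum_{s\in J}(-1)^{|\{s'\in J\,:\,s'<s\}|}\,\frac{W_J(q)}{W_{J\setminus\{s\}}(q)}\;e_{J\setminus\{s\}},
$$
where $W_J(q)$ is the Poincar\'e polynomial of the parabolic subgroup $W_J$. For every $R$--module $V$, the complex $C_*(W)\otimes V$ computes $H_*(G_W;V)$ \cite{Sa,DS}. The Milnor fiber is homotopy equivalent to the infinite cyclic cover of the discriminant complement, and (see \cite{Ca05})
$$
H_i(\mathbf F_W;\Z)\cong H_i(G_W;R),\qquad H^i(\mathbf F_W;\Z)\cong H^{i+1}(G_W;R),
$$
with the monodromy acting as $-q$.

Inside $\Q(q)[t]$, with $t$ of weight $1$, let $\Gamma$ be the $R$--algebra with basis $t_N=t^N/[N]!$, $N\ge0$. Let $\Gamma_+$ be its part of positive weight. Put
$$
\alpha_k=1+q^k\quad\text{in type }B;\qquad \alpha_1=1,\ \ \alpha_k=1+q^{k-1}\ (k\ge2)\quad\text{in type }D .
$$
Then $[N]!\,\alpha_1\cdots\alpha_N$ is the Poincar\'e polynomial of $B_N$ or $D_N$. The elements $m_N=t_N/(\alpha_1\cdots\alpha_N)$, $N\ge0$, are an $R$--basis of a $\Gamma$--module $M$, denoted $M^B$ or $M^D$, in which
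$$
t_i\,m_{N-i}=\mu_{N,i}\,m_N,\qquad \mu_{N,i}=\qbin Ni\,\alpha_{N-i+1}\cdots\alpha_N .
$$

The normalized bar complex $\Ba(M)$ has $M\otimes\Gamma_+^{\otimes k}$ in \emph{degree} $k$, and it computes $\operatorname{Tor}^\Gamma(M,R)$. For a weight-graded complex $T$ define $T^\vee$ by $(T^\vee)^{(n)}=\Sigma^n\operatorname{RHom}_R(T^{(n)},R)$. Thus a free generator of weight $n$ and degree $k$ becomes one of \emph{dimension} $n-k$.

\begin{prop}\label{p:bar}
For $n\ge2$, the complexes $C_*(A_{n-1})$, $C_*(B_n)$ and $C_*(D_n)$ are equivalent to the parts of weight $n$ of
$$
\Ba(R)^\vee,\qquad \Ba(M^B)^\vee,\qquad \Ba(R)^\vee\oplus\Ba(M^D)^\vee .
$$
\end{prop}

\begin{proof}
Grade the dual complex $C^*(W)$ by $n-|J|$. In type $A$, match $e_J^*$ with $t_{i_1}\otimes\dots\otimes t_{i_k}$ when $W_J=A_{i_1-1}\times\dots\times A_{i_k-1}$. In type $B$ there is a first factor $B_{i_0}$, $i_0\ge0$, which we match with $m_{i_0}$. The coefficients of the two differentials agree, up to a sign depending only on the generator that is added to $J$. Such signs are absorbed into the basis.

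In type $D$ let $s_0<s_1<\dots<s_{n-1}$ be the generators, with $s_0,s_1$ forming the fork. Killing the $e_J^*$ with $s_0\in J$ gives a surjection onto $C^*(A_{n-1})$. Define a section by $e_J^*\mapsto e_J^*$ if $s_1\notin J$, and $e_J^*\mapsto e_J^*+e_{J'}^*$ otherwise, where $J'$ has $s_0$ in place of $s_1$. It is a chain map, by the symmetry of the diagram and because the two terms in $e^*_{J\cup\{s_0\}}$ cancel.

In the kernel, the sets containing $s_1$ begin with a factor $D_{i_0}$, and the others with a factor $A_{i_0-1}$, where $i_0\ge2$. Adding $s_1$ corresponds to the inclusion $\Gamma\subset M^D$. So the kernel is the weight $n$ part of the cone of $\Ba(\Gamma^{(\ge2)})\to\Ba((M^D)^{(\ge2)})$. This cone is equivalent to $\Ba(M^D/\Gamma)$, and $\Ba(\Gamma)$ is acyclic in positive weight.
\end{proof}

\section{Some lemmas and a resolution}

\begin{lem}[see {\cite[Appendix]{Ca06}}]\label{l:cyc}
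For $d<d'$, the ideal $(\ph_d,\ph_{d'})$ equals $(\ph_d,p)$ if $d'/d$ is a power of a prime $p$, and equals $R$ otherwise.
\end{lem}

Let $\mathcal O$ be the set consisting of $2$ and the odd integers $\ge3$. The next lemma computes the homology of all the blocks that we shall meet.

\begin{lem}\label{l:blocks}
Let $\Lambda$ be $R/(\ph_d)$ or $R/(\ph_d,p)$, with $p$ prime.

{\rm(a)} Let $r\ge2$ and $d_1<\dots<d_r$. Then $K(\ph_{d_1},\dots,\ph_{d_r})$ is acyclic unless all the $d_i/d_1$ are powers of one prime $p$. In that case it is equivalent to
$$
\bigoplus_{i=0}^{r-2}\Sigma^i\big(R/(\ph_{d_1},p)\big)^{\oplus\binom{r-2}{i}}.
$$

{\rm(b)} If $\Lambda=R/(\ph_d)$ and $\ph_d\nmid f$, then $K(f)\otimes\Lambda\simeq\Lambda/(f)$. In all other cases $K(f)\otimes\Lambda\simeq\Lambda/(f)\oplus\Sigma\Lambda/(f)$.

{\rm(c)} Let $g\neq0$, and let $h$ be a product of distinct $\ph_c$ with $c\in\mathcal O$. The homology of $Z(g,h)$ consists of $H_0=R/(2,h)$ and $H_1=R/(g)$. Suppose that $d\ge4$ is even, and write $d=2^ic$ with $c\in\mathcal O$. Put $\theta=\ph_c$ if $\ph_c\mid h$, and $\theta=1$ otherwise. Then
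$$
Z(g,h)\otimes\Lambda\cong\big(K(\theta)\oplus\Sigma K(g\theta)\big)\otimes\Lambda .
$$
\end{lem}

\begin{proof}
(a) If the condition fails, the $\ph_{d_i}$ generate $R$ by Lemma \ref{l:cyc}. If it holds, the first two form a regular sequence generating $(\ph_{d_1},p)$, and the others lie in this ideal.

(b) This is clear for the domain $R/(\ph_d)$. Over the principal ideal domain $R/(p)$ we have $K(f,\ph_d)\cong K(\gcd(f,\ph_d),0)$, which gives the other case.

(c) The first claim holds because $2$ and $h$ have no common factor. By Lemma \ref{l:cyc}, the factors of $h$ other than $\ph_c$ are units modulo $(2,\ph_d)$, and $2\in(\ph_c,\ph_d)$. So $2$ and $h$ generate the ideal $(\theta)$ of the domain $R/(\ph_d)$. There the row $(2,h)$ is $\theta$ times a unimodular row, which a change of basis turns into $(1,0)$.
\end{proof}

For an $R$--module $H$, let $H^\flat$ be its quotient by the $\Z$--torsion. The following gluing lemma is proved in the Appendix.

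\begin{lem}\label{l:glue}
Let $T,T'$ be bounded complexes of finitely generated $R$--modules in degrees $\ge0$, with $T_\m\simeq T'_\m$ for every maximal ideal $\m$. Suppose that $T'$ is formal and that $H_0(T)\cong H_0(T')$. Suppose that for $i>0$ the $\Z$--torsion of $H_i(T')$ is a finite direct summand, and that $H_i(T)^\flat\cong H_i(T')^\flat$. Then $T\simeq T'$.
\end{lem}

We now fix the notation for local arguments. Let $\m\subset R$ be a maximal ideal, and let $p$ be the characteristic of the finite field $R/\m$. Let $c$ be the order of $q$ in this field, or $c=p$ if that order is $1$. The integers $d\ge2$ with $\ph_d\in\m$ are $c,cp,cp^2,\dots$, and we call them the \emph{chain} of $\m$. For $j$ in the chain, $j^-$ is the preceding term, with $c^-=1$. We write $a\sim b$ if $a/b$ is a unit of $R_\m$. If $p=2$, then $c\in\mathcal O$ and $\m R_\m=(2,\ph_c)$, since $\ph_c$ is separable modulo $2$.

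The polynomials $[N]$, $\qbin Ni$ and $1+q^k$ ($k\geq 1$) are products of distinct $\ph_d$, $d\ge2$. The factor $\ph_d$ occurs in them exactly when, respectively,
\begin{equation}\label{e:fac}
d\mid N,\qquad (i\bmod d)>(N\bmod d),\qquad d\text{ is even and }k\equiv d/2 \pmod d .
\end{equation}
It follows that
\begin{equation}\label{e:bin}
\qbin Nj\sim \frac{[N]}{[j]}\qquad\text{if $j\mid N$, and $j$ is $1$ or lies in the chain.}
\end{equation}
This is a unit for the largest such $j$. Also $\qbin j{j^-}\sim\ph_j$ for $j$ in the chain. Hence the $\qbin di$ with $0<i<d$, which are all multiples of $\ph_d$, generate $(\ph_d)$ at every $\m$. We may therefore choose $\gamma_{d,i}\in R$ with
\begin{equation}\label{e:gamma}
\sum_{0<i<d}\gamma_{d,i}\qbin di=\ph_d\qquad(d\ge2).
\end{equation}

Let $P=\Gamma\langle\xi_d\ (d\ge1),\ \eta_d\ (d\ge2)\rangle$. Here $\xi_d$ is an exterior variable of degree $1$, $\eta_d$ is a variable of degree $2$ with ordinary divided powers $\eta_d^{(k)}$, and both have weight $d$. By \eqref{e:gamma}, the following rules make $P$ a differential graded $\Gamma$--algebra:
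$$
\partial\xi_d=t_d,\qquad \partial\eta_d=\ph_d\,\xi_d-\sum_{0<i<d}\gamma_{d,i}\,t_{d-i}\,\xi_i .
$$

\begin{prop}\label{p:tate}
$P$ is a free resolution of the $\Gamma$--module $R$.
\end{prop}

\begin{proof}
We use \cite[Theorem 4]{Ta}: if $(T_i)$ and $(\rho_d)$ are finite regular sequences in a Noetherian ring $O$, and $\rho_d=\sum a_{di}T_i$, then $O/(\rho)\langle\xi_i,\eta_d\rangle$, with $\partial\xi_i=T_i$ and $\partial\eta_d=\sum a_{di}\xi_i$, resolves $O/(T)$.

Fix $\m$, and put
$$
\rho_d=\ph_dT_d-\sum_{0<i<d}\gamma_{d,i}T_{d-i}T_i,\qquad O_n=R_\m[T_1,\dots,T_n]/(\rho_2,\dots,\rho_n).
$$
It suffices to show that the maps $O_n\to\Gamma_\m$, $T_i\mapsto t_i$, are injective. Indeed, then $\rho_d$ is a nonzero element of the domain $O_{d-1}[T_d,\dots,T_n]$, so the $\rho_d$ form a regular sequence. Moreover Tate's resolution over $O_n$ then coincides with $P_\m$ in weights $\le n$.

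Let $j\le n$ be the largest integer which is $1$ or lies in the chain. We show by induction that $1,T_1,\dots,T_{j-1}$ generate $O_n$ as a module over $R_\m[T_j]$. This implies injectivity, because each weight component of $O_n$ is then cyclic and has nonzero image in a torsion-free module.

The case $n=1$ is clear. If $n$ is not in the chain, then $O_n=O_{n-1}$. If $n$ is in the chain, put $i=n^-$. Then $t_i^{n/i}\sim\ph_nt_n$. Since $O_{n-1}$ embeds in $\Gamma_\m$, we get $O_n/(T_n)=O_{n-1}/(T_i^{n/i})$. This ring vanishes in weights $\ge n$ and is spanned by $1,T_1,\dots,T_{n-1}$. The claim for $O_n$ follows by induction on the weight.
\end{proof}

Let $\bar E_d=R\langle\xi_d,\eta_d\rangle$ with $\partial\xi_d=0$ and $\partial\eta_d=\ph_d\xi_d$. For a set $\Delta$ of integers $\ge2$ put $\bar E_\Delta=\bigotimes_{d\in\Delta}\bar E_d$. Let $\bar M=M/\Gamma_+M$. Killing $\Gamma_+$ and all variables with index outside $\Delta$ defines a chain map
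$$
\pi\colon M\otimes_\Gamma P\longrightarrow\bar M\otimes\bar E_\Delta .
$$
Locally we can study $\pi$ on a smaller complex. Let $P'=\Gamma_\m\langle\xi_1,\xi_j,\eta_j\rangle$, where $j$ runs over the chain, with
$$
\partial\xi_1=t_1,\qquad\partial\xi_j=t_j,\qquad \partial\eta_j=\ph_j\xi_j-u_j\,t_{j-j^-}\,\xi_{j^-},\qquad u_j=\ph_j\Big/\qbin j{j^-}\sim1 .
$$
Let $\Delta'$ be the intersection of $\Delta$ with the chain, and define $\pi'\colon M\otimes_\Gamma P'\to\bar M_\m\otimes\bar E_{\Delta'}$ in the same way as $\pi$.

\begin{lem}\label{l:local}
The maps $\pi_\m$ and $\pi'$ agree up to homotopy equivalences of their sources and of their targets.
\end{lem}

\begin{proof}
The proof of Proposition \ref{p:tate} works for any solution of \eqref{e:gamma} in $R_\m$. So we obtain a resolution by adjoining to $P'$, in increasing order, the pairs $\xi_d,\eta_d$ with $\ph_d\sim1$. Replacing $\xi_d$ by $\partial\eta_d$ shows that such a pair does not change the homology. Thus $P'$ is a free resolution of $R_\m$. For the same reason the projection $(\bar E_\Delta)_\m\to(\bar E_{\Delta'})_\m$ is a homotopy equivalence.

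Since $P_\m$ is exact in degree $1$, there is a weight-preserving map $P'\to P_\m$ of differential $\Gamma_\m$--algebras with divided powers which fixes $\xi_1$ and the $\xi_j$. It is a homotopy equivalence. The image of $\eta_j$ in $(\bar E_{\Delta'})_\m$ has weight $j$ and degree $2$. A sum of two distinct terms of the chain is never in the chain. So this image is zero if $j\notin\Delta'$, and is a multiple of $\eta_j$ otherwise. In the second case its boundary is $\ph_j\xi_j$, so it equals $\eta_j$. Hence the composite is $\pi'$.
\end{proof}

\section{Computations}

In type $A$ the resolution gives the answer at once, and it also gives the product.

\begin{prop}\label{p:A}
We have $\Ba(R)\simeq(R\oplus R\xi_1)\otimes\bigotimes_{d\ge2}\bar E_d$. Moreover, let $\mathcal C$ be the differential $R$--algebra with odd generators $x_i$ $(i\ge1)$, central even generators $y_d$ $(d\ge2)$, and
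\begin{gather*}
x_i^2=\gamma_{2i,i}\,y_{2i},\qquad x_ix_j+x_jx_i=(\gamma_{i+j,i}+\gamma_{i+j,j})\,y_{i+j},\\
\partial x_1=\partial y_d=0,\qquad\partial x_d=\ph_dy_d .
\end{gather*}
Then $\operatorname{Ext}_{\Gamma\otimes k}(k,k)\cong H(\mathcal C\otimes k)$ as rings, for every commutative $R$--algebra $k$.
\end{prop}

By \cite{Ma} (see \cite[Section 2]{Ca06}), this Ext ring is the sum of the homologies of the braid groups with coefficients in $k$. Its product is juxtaposition, up to signs depending on the bidegrees. The model $\mathcal C$ follows Sj\"odin's description of the Ext algebra of a complete intersection \cite{Sj}.

\begin{proof}
The complex in the first claim is $R\otimes_\Gamma P$. For the second, let $\mathcal C$ act on $P$ by the $\Gamma$--linear derivations
$$
y_d=\frac{\partial}{\partial\eta_d},\qquad x_i=\frac{\partial}{\partial\xi_i}+\sum_{d>i}\gamma_{d,i}\,\xi_{d-i}\frac{\partial}{\partial\eta_d}.
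$$
The relations, and the commutators with the differential, are checked on the variables. The ordered monomials $x_Iy^{\mathbf a}$ span $\mathcal C$. The constant term of $x_Iy^{\mathbf a}(\xi_J\eta^{(\mathbf b)})$ is zero unless $\mathbf b\ge\mathbf a$, and is $\pm\delta_{IJ}$ if $\mathbf b=\mathbf a$. So the composite $\mathcal C\to\operatorname{End}_\Gamma(P)\to\operatorname{Hom}_\Gamma(P,R)$ is an isomorphism. The second map is a quasi-isomorphism, hence so is the first. The same holds after tensoring with $k$.
\end{proof}

From now on $M$ is $M^B$ or $M^D$. We take $\Delta=\{2,4,6,\dots\}$ in type $B$ and $\Delta=\{4,6,8,\dots\}$ in type $D$. Put
\begin{equation}\label{e:fgh}
f_N=(1+q^N)\prod_{\substack{d\mid N\\ d\text{ even}}}\ph_d,\qquad
g_N=(1+q^{N-1})\prod_{\substack{d\mid N\\ d\ge4\text{ even}}}\ph_d,\qquad
h_N=\prod_c\ph_c .
\end{equation}
The last product is over the odd divisors $c$ of $N$ with $3\le c\le N/3$, together with $c=2$ if $N$ is even and $N\ge4$.

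At a maximal ideal $\m$ we are in exactly one of the following cases.
\begin{itemize}
\item[(i)] Both $p$ and $c$ are odd. Then every $\alpha_k$ is a unit, and $\Delta'$ is empty.
\item[(ii)] $c\in\Delta$. Then $\Delta'$ is the whole chain.
\item[(iii)] Type $B$ with $p=2$ and $c$ odd, or type $D$ with $p$ odd and $c=2$. Then $\alpha_k$ is a unit whenever $c\nmid k$.
\item[(iv)] Type $D$ with $p=2$. Then $\alpha_k\equiv2\pmod{\ph_c}$ if $k\equiv1\pmod c$ and $k>1$. Every other $\alpha_k$ is a unit, except when $c=2$ and $k$ is even.
\end{itemize}
In cases (iii) and (iv), $\Delta'$ is the chain with $c$ removed, and we put $\tilde M=M_\m/(t_1,t_c)M_\m$.

We first compute $\bar M$. It is the top cohomology studied in \cite{DSS}, but we also need to know which of the $t_i$ suffice to define it.

\begin{lem}\label{l:ideals}
We have $\bar M^{(0)}=R$. In type $B$, $\bar M^{(N)}=R/(f_N)$ for $N\ge1$. In type $D$, $\bar M^{(1)}=0$ and $\bar M^{(N)}=R/(2g_N,h_Ng_N)$ for $N\ge2$.

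In case {\rm(ii)}, $\bar M_\m=M_\m/t_1M_\m$. In cases {\rm(iii)} and {\rm(iv)}, $\bar M_\m=\tilde M$, except in weight $2c$ in case {\rm(iv)} with $c$ odd. There $\tilde M^{(2c)}=R_\m/\ph_{2c}\m R_\m$ and $t_{2c}m_0\sim\ph_{2c}m_{2c}$.
\end{lem}

\begin{proof}
We work over $R_\m$ with $N\ge1$. The letters $i,j$ denote $1$ or terms of the chain. The $t_j$ generate $\Gamma_+$, so $\bar M^{(N)}_\m=R_\m/I$, where $I$ is generated by the $\mu_{N,j}$. If $j\nmid N$, then by \eqref{e:bin} $\mu_{N,j}$ is a multiple of $\mu_{N,i}$, for the largest $i$ dividing $N$. If $i<j$ both divide $N$, then
$$
\frac{\mu_{N,j}}{\mu_{N,i}}\sim\frac{\alpha_{N-j+1}\cdots\alpha_{N-i}}{\prod_d\ph_d},
$$
where $d$ runs over the terms of the chain with $i<d\le j$. Suppose that all these $d$ are even. By \eqref{e:fac}, $\ph_d$ divides $\alpha_{N-j+d/2}$ in type $B$ and $\alpha_{N-j+d/2+1}$ in type $D$. So the quotient lies in $R_\m$, always in type $B$, and provided that $j>2i$ in type $D$.

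In case (i), both $I$ and the claimed ideal are $R_\m$. In case (ii) we take $i=1$ and get $I=(\mu_{N,1})=([N]\alpha_N)$, as claimed. In the other cases $\tilde M^{(N)}=R_\m/\tilde I$, where
$$
\tilde I=(\alpha_N)\ \text{ if }c\nmid N,\qquad
\tilde I=\alpha_N\frac{[N]}{[c]}\,\big(\ph_c,\ \alpha_{N-c+1}\cdots\alpha_{N-1}\big)\ \text{ if }c\mid N .
$$
In case (iii) we take $i=c$ and get $I=\tilde I$, which is $(f_N)$ or $(g_N)$.

In case (iv), let $N\geq2$. Then $\tilde I=g_N\m R_\m$ if $c\mid N$ and $N\ge2c$, and $\tilde I=(g_N)$ otherwise. Taking $i=c$ shows that the only generator of $I$ which may lie outside $\tilde I$ is $\mu_{N,2c}$, when $2c\mid N$. Since then $\alpha_{N-c+1}\sim\ph_{2c}$, we have
$$
\mu_{N,2c}\sim g_N\prod_{N-2c<k<N,\ k\ne N-c+1}\alpha_k .
$$
The product lies in $\m$ if $N>2c$ (take $k=N-2c+1$) or if $c=2$ (take $k=N-2$). If $N=2c$ with $c$ odd, it is a unit and $g_N\sim\ph_{2c}$. This agrees with the definition of $h_N$.
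\end{proof}

The additional summands in type $D$ come from the following module, which we give the zero differential:
\begin{equation}\label{e:Y}
Y=\bigoplus z^{(a+l)c+\epsilon}\,\Sigma^{2l-2+\epsilon}R/(2,\ph_c).
\end{equation}
The sum is over $c\in\mathcal O$, $a\ge1$, $\epsilon\in\{0,1\}$ and $l\ge2-\epsilon$.

\begin{lem}\label{l:L}
In cases {\rm(iii)} and {\rm(iv)}, let $L=M_\m\langle\xi_1,\xi_c,\eta_c\rangle\subset M\otimes_\Gamma P'$, and let $\kappa\colon L\to H_0(L)=\tilde M$ be the projection. In case {\rm(iii)}, $\kappa$ is a quasi-isomorphism. In case {\rm(iv)} there is a chain map $\lambda\colon L\to Y_\m$, vanishing on $t_jL$ for all $j\ge c$, such that $(\kappa,\lambda)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Fix a weight $n>0$, and write $N_l=n-lc$ and $\ph=\ph_c$. A basis of $L^{(n)}$ is given by
\begin{align*}
a_l&=m_{N_l}\eta_c^{(l)},& a'_l&=m_{N_l-1}\xi_1\xi_c\eta_c^{(l-1)}&&\text{in degree }2l,\\
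b_l&=m_{N_l-1}\xi_1\eta_c^{(l)},& b'_l&=m_{N_l-c}\,\xi_c\eta_c^{(l)}&&\text{in degree }2l+1,
\end{align*}
where terms with a negative index are omitted. Put $\sigma_l=\mu_{N_l,1}$ and $\tau_l=u_c\,\mu_{N_l-1,c-1}$. Over $\Q(q)$ define $v_l=(\sigma_l/\ph)a_l-a'_l$ and $w_l=b'_l-(\tau_l/\ph)b_l$. From $\ph t_c=u_ct_1t_{c-1}$ we get
$$
\partial b_l=\ph v_l,\qquad \partial b'_l=\tau_lv_l,\qquad \partial a_l=\ph w_{l-1},\qquad \partial a'_l=\sigma_lw_{l-1}.
$$

Suppose that $c\mid n$. By \eqref{e:fac}, $\ph\mid\sigma_l$ and $\tau_l\sim\alpha_{N_l-c+1}\cdots\alpha_{N_l-1}$. So $v_l$ can replace $a_l'$ in the basis. Then $L^{(n)}$ is the direct sum of the span of $a_1,b_0,b_0',a_0$ and of the complexes
$$
\langle a_{l+1},b_l,b'_l,v_l\rangle\cong\Sigma^{2l}K(\ph,\tau_l)_\m,\qquad l\ge1,\ N_l\ge c .
$$
The first summand has homology only in degree $0$, because $\ph\nmid\tau_0$.

Suppose that $c\nmid n$. Then $\ph\mid\tau_l$ and $\sigma_l\sim\alpha_{N_l}$. So $w_l$ can replace $b'_l$, and $L^{(n)}$ is the direct sum of $\langle b_0,a_0\rangle\cong K(\sigma_0)_\m$ and of the complexes
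$$
\langle b_l,a_l,a'_l,w_{l-1}\rangle\cong\Sigma^{2l-1}K(\ph,\sigma_l)_\m,\qquad l\ge1,\ N_l>0 .
$$

In case (iii) all the displayed Koszul complexes are acyclic. In case (iv) they are acyclic unless $c\mid N_l$ and $N_l\ge2c$, or $N_l\equiv1\pmod c$ and $N_l>c$. In those two situations they resolve $R/\m$, and they correspond to the summands of $Y_\m$ with $\epsilon=0$ and $\epsilon=1$ respectively. Let $\lambda$ take the coefficient modulo $\m$ of the corresponding $a'_l$ or $b'_{l-1}$. Then $(\kappa,\lambda)$ is a quasi-isomorphism.

These monomials involve $m_k$ with $k>c$. For $j\ge c$ the coefficient $\mu_{k,j}$ is a multiple of $\alpha_{k-c+1}\cdots\alpha_k$, which lies in $\m$. So $\lambda$ vanishes on $t_jL$.
\end{proof}

\begin{prop}\label{p:B}
The map $\pi_\m$ is a quasi-isomorphism in cases {\rm(i)}, {\rm(ii)} and {\rm(iii)}. In particular $\Ba(M^B)\simeq\bar M^B\otimes\bar E_\Delta$.
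\end{prop}

\begin{proof}
By Lemma \ref{l:local} we may consider $\pi'$. In case (i), $M_\m=\Gamma_\m$ and $\pi'$ is the augmentation $P'\to R_\m$.

In case (ii) put $L=M_\m\langle\xi_1\rangle$, and in case (iii) take $L$ as above. In both cases the projection $\kappa\colon L\to\bar M_\m$ is a quasi-isomorphism, by Lemmas \ref{l:ideals} and \ref{l:L} and because $t_1$ is injective on $M$. As a graded module $M\otimes_\Gamma P'=L\otimes\bar E_{\Delta'}$, and $\pi'=\kappa\otimes1$. Filter both sides by the degree in the second factor. The filtration is finite in each weight, and on the associated graded complexes only the differential of the first factor remains. Hence $\pi'$ is a quasi-isomorphism.
\end{proof}

\begin{prop}\label{p:D}
$\Ba(M^D)\simeq(\bar M^D\oplus Y)\otimes\bar E_\Delta$.
\end{prop}

\begin{proof}
Put $T=M\otimes_\Gamma P$ and $T'=(\bar M\oplus Y)\otimes\bar E_\Delta$. Both have $H_0=\bar M$. We check the other hypotheses of Lemma \ref{l:glue} in each weight.

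\emph{The complex $T'$.} By Lemma \ref{l:blocks}(a), $\bar E_\Delta$ is equivalent to a sum of shifted cyclic modules. These are $R$ in weight $0$, one $R/(\ph_d)$ in weight $kd$ and degree $2k-1$ for each $d\in\Delta$ and $k\ge1$, and modules $R/(\ph_d,p)$. Each summand of $\bar M\oplus Y$ of positive weight is resolved by the transpose of some $Z(g,h)$. So parts (b) and (c) of that lemma show that $T'$ is formal. They also show that for $i>0$ the module $H_i(T')^{(n)}$ is the sum of a finite module and of modules $R/(\ph_d)$. The latter come from $\bar M^{(n-kd)}\otimes\bar E_d^{(kd)}$ with $i\in\{2k-1,2k\}$, so each $d$ occurs at most once.

\emph{Local equivalence.} For odd $p$, we have $Y_\m=0$ and Proposition \ref{p:B} applies. Let $p=2$. The differential of $M\otimes_\Gamma P'$ differs from that of the tensor product $L\otimes\bar E_{\Delta'}$ only by terms divisible by some $t_j$ with $j\ge c$. Therefore $\lambda\otimes1$ is a chain map. The filtration used in Proposition \ref{p:B} shows that $(\kappa\otimes1,\lambda\otimes1)$ is a quasi-isomorphism
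$$
M\otimes_\Gamma P'\longrightarrow\tilde M\langle\xi_j,\eta_j:j\in\Delta'\rangle\ \oplus\ (Y_\m\otimes\bar E_{\Delta'}).
$$
The map $\pi'$ is the first component followed by $\tilde M\to\bar M_\m$. If $c=2$ then $\tilde M=\bar M_\m$, so $T_\m\simeq T'_\m$ and $\pi_\m$ is an isomorphism on $H^\flat$.

Let $c$ be odd, and write $\ph=\ph_{2c}$, so that $\m R_\m=(2,\ph)$. By Lemma \ref{l:ideals}, the only nonzero action of a $t_j$, $j\in\Delta'$, on $\tilde M$ is $t_{2c}m_0=\ph e$, where $e$ generates $\tilde M^{(2c)}$. So it remains to treat the direct summand
$$
U=\tilde M^{(0)}\oplus\tilde M^{(2c)}=R_\m[e]/(e^2,\ph\m e)
$$
and its quotient $\bar U=U/(\ph e)$. Replace each $\eta_{4c}^{(k)}$ by $\eta_{4c}^{(k)}+u_{4c}\,e\,\eta_{2c}\eta_{4c}^{(k-1)}$, over both $U$ and $\bar U$. This removes the term $t_{2c}\xi_{2c}$ from $\partial\eta_{4c}$. The quotient map then becomes the tensor product of $\bar E_{\Delta'\setminus\{2c\}}$ with
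$$
\Omega=U\langle\xi_{2c},\eta_{2c}\rangle\longrightarrow\bar\Omega=\bar U\otimes\bar E_{2c}.
$$
In weight $2ck>0$, with the subscripts $2c$ and $\m$ dropped, $\Omega$ is
$$
R\,\eta^{(k)}\xrightarrow{\ph}R\,\xi\eta^{(k-1)}\xrightarrow{\ph}(R/\ph\m)\,e\eta^{(k-1)}\xrightarrow{\ph}(R/\ph\m)\,e\xi\eta^{(k-2)},
$$
where the last term is absent for $k=1$. The homology of $\bar\Omega$ is $R_\m/(\ph)$ in degrees $2k-1$, $2k-2$ and, for $k\ge2$, $2k-3$. The homology of $\Omega$ injects into it. The image is $\m R_\m/(\ph)=2\cdot R_\m/(\ph)$ in degree $2k-1$, and also in degree $2k-2$ if $k\ge2$. In the remaining degree the map is onto.

Thus $\Omega$ and $\bar\Omega$ have isomorphic homology modules, of projective dimension at most $1$. Such complexes are formal, so $\Omega\simeq\bar\Omega$ and $T_\m\simeq T'_\m$.

\emph{The torsion-free quotients.} In $\Omega\otimes\bar E_{\Delta'\setminus\{2c\}}$, the summands in which both factors have positive weight have finite homology, and the same is true for $\bar\Omega$. So the preceding computation describes every localization of
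$$
\pi\colon \big(H_i(T)^{(n)}\big)^\flat\longrightarrow\big(H_i(T')^{(n)}\big)^\flat=\bigoplus_dR/(\ph_d),\qquad i>0 .
$$
The change of variables does not affect the image, since an automorphism of $\bigoplus_d R_\m/(\ph_d)$ with distinct $d$ is diagonal. We find that this map is injective, with image $\bigoplus_d\nu_d\cdot R/(\ph_d)$. Here $\nu_d=2$ if $d/2$ is odd, $n=kd$ and $i\in\{2k-1,2k-2\}$, and $\nu_d=1$ otherwise. This image is isomorphic to $\bigoplus_dR/(\ph_d)$, and Lemma \ref{l:glue} applies.
\end{proof}

\section{Main result}

\begin{teo}\label{t:main}
For $d\ge2$ let $E_d=R\oplus\bigoplus_{k\ge1}z^{kd}\,\Sigma^{k(d-2)}K(\ph_d)$. With $f_N,g_N,h_N$ as in \eqref{e:fgh}, put
\begin{align*}
\mathcal A&=(R\oplus zR)\otimes\bigotimes_{d\ge2}E_d,\\
\mathcal B&=\Big(R\oplus\bigoplus_{N\ge1}z^N\Sigma^{N-1}K(f_N)\Big)\otimes\bigotimes_{d\ge2\ \mathrm{even}}E_d,\\
\mathcal D&=\Big(R\oplus\bigoplus_{N\ge2}z^N\Sigma^{N-2}Z(g_N,h_N)\oplus X\Big)\otimes\bigotimes_{d\ge4\ \mathrm{even}}E_d,
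\end{align*}
where
$$
X=\bigoplus z^{(a+l)c+\epsilon}\,\Sigma^{ac+l(c-2)}Z(1,\ph_c),
$$
summed over $c\in\mathcal O$, $a\ge1$, $\epsilon\in\{0,1\}$ and $l\ge2-\epsilon$. Then for every $n\ge2$ there are chain homotopy equivalences over $\Z[q^{\pm1}]$
$$
C_*(A_{n-1})\simeq\mathcal A^{(n)},\qquad C_*(B_n)\simeq\mathcal B^{(n)},\qquad C_*(D_n)\simeq\mathcal A^{(n)}\oplus\mathcal D^{(n)} .
$$
\end{teo}

\begin{proof}
Apply $(\,\cdot\,)^\vee$, which respects sums and derived tensor products, to Propositions \ref{p:A}, \ref{p:B} and \ref{p:D}. We have $\bar E_d^\vee\simeq E_d$ and $Y^\vee\simeq X$. By Lemma \ref{l:ideals}, the dual of $\bar M^{(N)}$ is $\Sigma^{N-1}K(f_N)$ in type $B$ and $\Sigma^{N-2}Z(g_N,h_N)$ in type $D$. Now use Proposition \ref{p:bar}.
\end{proof}

The homology can be read off with no extension problem. The product of the $E_d$ has one summand for each monomial $y_{d_1}^{k_1}\cdots y_{d_r}^{k_r}$ with $d_1<\dots<d_r$ and all $k_i\geq1$. This summand is $K(\ph_{d_1},\dots,\ph_{d_r})$, in weight $\sum k_id_i$ and shifted by $\sum k_i(d_i-2)$. It is equivalent to $R$ if $r=0$, to $R/(\ph_{d_1})$ if $r=1$, and is given by Lemma \ref{l:blocks}(a) otherwise. Parts (b) and (c) of that lemma give its product with each summand of the first factor.

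\begin{cor}\label{c:hom}
For $W$ of type $A$, $B$ or $D$, each $H_i(\mathbf F_W;\Z)$ is the direct sum of the cyclic $R$--modules just described. It has no element of order $p^2$ for any prime $p$. For odd $p$, there is $p$--torsion in type $B_n$ if and only if $n\ge 2p+1$, and in type $D_n$ if and only if $n\ge 2p+2$.
\end{cor}

\begin{proof}
Every summand is visibly free over $\Z$ or killed by a prime, except for the modules $R/(\ph_d,f)$ with $d\in\Delta$, $\ph_d\nmid f$, and $f=f_N$ or $f=g_N\theta$. Write $R/(\ph_d)=\Z[\zeta]$. For a root of unity $\omega\ne1$, the element $1-\omega$ divides $p$ if the order of $\omega$ is a power of a prime $p$, and is a unit otherwise. So it suffices to show that, at each maximal ideal of $\Z[\zeta]$, $f$ divides such an element.

In type $B$, $f_N$ divides $1-\zeta^{2N}$, which is nonzero because $\ph_d\nmid f_N$. In type $D$, $f$ divides $(1+q^{N-1})[N]$, and both $a=1+\zeta^{N-1}$ and $b=1-\zeta^N$ are nonzero. Since $\zeta a+b=1+\zeta$, one of $a,b$ is a unit unless the maximal ideal contains $1+\zeta$. Suppose that it does. If $N$ is odd, then $[N]$ is a unit and $f\mid a$. If $N$ is even, then $g_N\sim[N]$. Here $\theta$ is a unit unless $d$ is a power of $2$, in which case $\theta$ divides $1+\zeta\sim1-\zeta$. So $f\mid b$.

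For odd $p$, this also shows that $R/(\ph_d,f)$ can have $p$--torsion only if $2p\mid d$. That requires $n\ge2p+N$, with $N\ge1$ in type $B$ and $N\ge2$ in type $D$. The modules $R/(\ph_d,p)$ of Lemma \ref{l:blocks}(a) require weight at least $2p+2$. Conversely, the monomials $y_2^ky_{2p}$ give $p$--torsion in $\mathcal A^{(n)}$ and $\mathcal B^{(n)}$ for all $n\ge2p+2$, and $K(f_1)\otimes E_{2p}$ gives it in $\mathcal B^{(2p+1)}$.
\end{proof}

Tables \ref{ta:B} and \ref{ta:D} list the direct summands for $4\le n\le 8$. We write $\{d_1,\dots,d_r\}$ for $R/(\ph_{d_1}\cdots\ph_{d_r})$, $\F_p$ for $R/(p,\ph_2)$, and $\F_4$ for $R/(2,\ph_3)$. In all cases $H_0=\{2\}$.

\begin{table}[ht]
\small
$\begin{array}{|c|c|c|c|c|c|}\hline
n&4&5&6&7&8\\\hline
H_1&\{2\}&\{2\}&\{2\}&\{2\}&\{2\}\\
H_2&\{2\}\ \{4\}&\{2\}\ \F_2&\{2\}\ \F_2&\{2\}\ \F_2&\{2\}\ \F_2\\
H_3&\{2,4,8\}&\{2\}&\{2\}\ \{4\}&\{2\}\ \F_2&\{2\}\ \F_2\\
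H_4&&\{2,10\}&\{2\}\ \{4\}\ \{6\}&\{2\}\ \F_2\ \F_3&\{2\}\ \{4\}\ \F_2\ \F_3\\
H_5&&&\{2,4,6,12\}&\{2\}&\{2\}\ \{4\}\ \F_3\\
H_6&&&&\{2,14\}&\{2\}\ \{4\}\ \{8\}\\
H_7&&&&&\{2,4,8,16\}\\\hline
\end{array}$
\medskip
\caption{$H_*(\mathbf F_{B_n};\Z)$}\label{ta:B}
\end{table}

\begin{table}[ht]
\small
$\begin{array}{|c|c|c|c|c|c|}\hline
n&4&5&6&7&8\\\hline
H_1&\{3\}&0&0&0&0\\
H_2&\{4\}^2\ \F_2&\{4\}\ \F_2&\{3\}\ \F_2^2&\{3\}\ \F_2^2&\F_2^2\\
H_3&\{2,4,6\}&\{5\}&\{5\}\ \F_2&0&0\\
H_4&&\{8\}&\{6\}^2\ \F_2&\{4\}\ \{6\}\ \F_2\ \F_4&\{4\}^2\ \F_2^2\ \F_3\\
H_5&&&\{2,6,10\}&\{4\}\ \{7\}&\{4\}\ \{7\}\ \F_3\\
H_6&&&&\{4,12\}&\{4\}\ \{8\}^2\ \F_2\\
H_7&&&&&\{2,4,8,14\}\\\hline
\end{array}$
\medskip
\caption{$H_*(\mathbf F_{D_n};\Z)$}\label{ta:D}
\end{table}

Tensoring Theorem \ref{t:main} with $R/((-q)^r-1)$ gives a complex for the subgroup of $G_W$ of elements whose length is divisible by $r$. There is no $p^2$--torsion for $r=1$ (see \cite{We}), nor for the Milnor fiber. Between these two extremes the situation is different.

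\begin{cor}\label{c:even}
Let $G^+\subset G_{B_n}$ be the subgroup of elements of even length, and write $n=2^vn'$ with $n'$ odd. Then $\Z/2^v$ is a direct summand of $H_{n-1}(G^+;\Z)$.
\end{cor}

\begin{proof}
The summand $\Sigma^{n-1}K(f_n)$ contributes $R/(q^2-1,f_n)$. We have $f_n=(q^{2n}-1)/(q^{n'}-1)\equiv2^v(1+q)$ modulo $q^2-1$. So this group is $\Z\oplus\Z/2^v$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l:glue}]
Let $i>0$, and let $\Theta$ and $\Theta'$ be the $\Z$--torsion submodules of $H_i(T)$ and $H_i(T')$. They have isomorphic localizations, and $\Theta'$ is finite. So both have finite length and are the sums of their localizations, which gives $\Theta\cong\Theta'$. The class of $H_i(T)$ in $\operatorname{Ext}^1_R(H_i(T)^\flat,\Theta)$ vanishes at every $\m$, hence it vanishes. Therefore $H_i(T)\cong H_i(T')$ for all $i$.

It remains to see that $T$ is formal. Let $T_{>i}$ be the truncation of $T$ which keeps the homology in degrees $>i$. Then $T$ is formal if and only if all the connecting morphisms $\Sigma^iH_i(T)\to\Sigma T_{>i}$ vanish in the derived category. For bounded complexes of finitely generated modules over a Noetherian ring, the modules of morphisms commute with localization. The connecting morphisms vanish at every $\m$, because $T_\m\simeq T'_\m$ is formal. So they vanish.
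\end{proof}

\end{document}
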